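# Translation lengths, weights and parabolics in the relative arc graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Σ be any infinite-type surface with a puncture p. For every real t > 0 and every integer w ≥ 1 we construct a mapping class acting on the relative arc graph with translation length exactly t and weight w. It is of intrinsically infinite type whenever Map(Σ,p) has such elements. We also construct parabolic isometries for all surfaces of infinite genus, for the flute, and for the plane minus a Cantor set.

## 1. Introduction

Throughout, Σ is a connected orientable surface of infinite type without boundary, and p is a puncture, that is, an isolated planar end. A *loop* is an isotopy class of essential simple arcs from p to p. The *relative arc graph* 𝒜(Σ,p) has the loops as vertices, with edges given by disjointness. It is connected, hyperbolic and unbounded [Ba, AFP], and the stabilizer Map(Σ,p) of p acts on it.

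The *translation length* of g is τ(g) = lim d(b,gⁿb)/n. The element g is *loxodromic* if τ(g) > 0, and *parabolic* if τ(g) = 0 and its orbits are unbounded. The *weight* of a loxodromic element is the number of rays in the clique representing its attracting fixed point [BW]. A mapping class is of *intrinsically infinite type* if it is not in the closure of the compactly supported subgroup $\mathrm{Map}_c(\Sigma)$.

### Previous results

- Bavard [Ba] found an intrinsically infinite-type loxodromic on the plane minus a Cantor set.
- Bavard–Walker [BW] realized every weight by maps of finite-type subsurfaces. Morales–Valdez [MV] did so by maps preserving no finite-type subsurface, which lie in the closure of $\mathrm{Map}_c(\Sigma)$.
- Abbott–Miller–Patel [AMP1] constructed a countable family of intrinsically infinite-type loxodromics, of weight 1, on every Σ that admits a shift map. Their theorem excludes the finite-genus flutes and the fluted Loch Ness monsters.
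- Further families appear in [AMP2] and in Patel–Taylor [PT], whose examples have arbitrarily large translation length. Abbott–Pham [AP] realized every weight by intrinsically infinite-type elements, again assuming a shift map.
- Bavard–Calegari–Walker [BCW] bounded translation length in the ray graph by the entropy of a smooth representative.
- Fanoni–Hensel [FH] addressed the long-standing question of whether hyperbolic graphs of infinite-type surfaces have parabolic isometries. They found one for a different graph, the nonseparating curve graph of a genus-one surface.

To my knowledge, no irrational translation length and no parabolic isometry of 𝒜(Σ,p) was known. On curve graphs of finite-type surfaces, neither occurs [Bo].

### New results

Call Σ *exceptional* if it is the Loch Ness monster with exactly one or two punctures. In that case Map(Σ,p) is the closure of $\mathrm{Map}_c(\Sigma)$ [PV], so it has no element of intrinsically infinite type.

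**Theorem A.** *Let Σ be any infinite-type surface with a puncture p. For every real t > 0 and every integer w ≥ 1 there are g ∈ Map(Σ,p) and a loop b such that:*

1. *tn − 1 ≤ d(b,gⁿb) ≤ tn + 2 for all n ≥ 0, so g is loxodromic with τ(g) = t;*
2. *g has weight w;*
3. *no nonzero power of g preserves a finite-type subsurface containing a loop;*
4. *g is of intrinsically infinite type, unless Σ is exceptional.*

This extends the existence theorems of [AMP1] and [AP] to every surface on which they can hold. It also shows that the set of translation lengths is always [0,∞).

For a nonempty compact totally disconnected metrizable space Ω, let Ω\* be the one-point compactification of ℤ × Ω.

**Theorem B.** *Suppose that Σ has infinite genus, or that Σ is planar and its ends other than p form a space Ω\*. Then Map(Σ,p) contains a parabolic isometry of 𝒜(Σ,p). It can be taken of intrinsically infinite type unless Σ is exceptional.*

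The planar case includes the flute and the plane minus a Cantor set. For the latter, 𝒜(Σ,p) is equivariantly quasi-isometric to the ray graph [Ba], so the ray graph has parabolic isometries. I do not know whether Theorem B holds for all surfaces of finite genus.

Composing a shift-like map with a twist comes from [AMP2, PT], and our use of the Behrstock inequality is modelled on [PT]. Here the shift is replaced by a Denjoy rotation of an end; Denjoy maps also appear in [FH]. Theorem B adapts the Anosov–Katok method of approximation by conjugation, in the Baire category form of Fathi and Herman.

## 2. Preliminaries

A *curve* is an isotopy class of essential nonperipheral simple closed curves. Two curves or loops *miss* each other if they have disjoint representatives, and *cross* otherwise. A *path* is a finite sequence of loops in which consecutive terms miss each other. We write $t_c$ for the Dehn twist about c.

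### Twisting

If curves or loops x and y cross a curve c, let $d_c(x,y)$ be the diameter of the union of their projections to the arc graph of the annular cover of c [MM, §2.4]. This is natural under mapping classes and satisfies the triangle inequality. We use three standard facts.

**(T1)** If x misses y, then $d_c(x,y)\le1$.

**(T2)** If T is the product of the twists about finitely many distinct disjoint curves, one of which is c, then $d_c(x,T^Nx)\to\infty$ as $|N|\to\infty$.

**(T3)** There is a universal constant B ≥ 1 such that, if c crosses c′ and x crosses both, then $\min\{d_c(x,c'),d_{c'}(x,c)\}\le B$.

Fact (T3) is Behrstock's inequality with Leininger's uniform constant [Ma, Lemma 2.5]. Each statement takes place in a finite-type subsurface. For a loop x, (T2) and (T3) follow from the multicurve case: the boundary of a neighbourhood of x ∪ {p} misses x and crosses every curve that x crosses.

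### The circle of directions

Following [BW], give Σ a complete hyperbolic metric of the first kind with a cusp at p. Identify the universal cover with the upper half-plane so that ∞ is a lift of p, with stabilizer generated by x ↦ x + 1. A *direction* of an oriented loop is the endpoint in ℝ of a lift starting at ∞. It is well defined modulo 1.

The group Map(Σ,p) acts on ℝ/ℤ. A homeomorphism that is the identity near p has a lift that is the identity near ∞. We let it act on ℝ through this lift.

The *shadow* of a lift $\tilde c$ of a curve c is the open interval between its endpoints. A loop with a direction in this shadow crosses c.

We also use shadows for a lift $\tilde I$ of a properly embedded line avoiding a neighbourhood of p. Pairs of lifts of p on opposite sides of $\tilde I$ are unlinked. So the lifts of p that $\tilde I$ separates from ∞ are those in an open interval, the shadow of $\tilde I$. A lift of a curve that crosses $\tilde I$ exactly once has an endpoint in the closure of this shadow.

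Let L be the shadow of $\tilde c$, and let γ be the generator of the stabilizer of $\tilde c$ that moves points of L to the right.

**(C1)** If x, y ∈ L and y > γx, then the geodesics from ∞ to x and to y project to rays that cross.

Indeed, γ∞ lies to the right of L, so the geodesic from γ∞ to γx crosses the vertical line at y.

**(C2)** If an increasing homeomorphism h of L commutes with γ and agrees with $\gamma^M$ at some point $x_0$, then $hx>\gamma^{M-1}x$ for all x ∈ L.

To see this, choose k with $\gamma^kx_0\le x<\gamma^{k+1}x_0$. Fact (C2) applies to $h=t_c^M$ when no other lift of c separates $\tilde c$ from ∞. In that case $t_c^M$ fixes the endpoints of L and agrees with $\gamma^M$ on the region immediately beyond $\tilde c$. This fixes our convention for the handedness of twists.

**(C3)** (Bavard–Walker [BW, §7].) Let g be loxodromic. Its attracting and repelling cliques are finite sets of pairwise disjoint simple rays from p, both of cardinality equal to the weight. Some power of g acts on ℝ/ℤ with Morse–Smale dynamics. Its attracting and repelling fixed points are exactly the directions of the rays in these two cliques, respectively.

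## 3. A rotating end

Fix β ∈ (0,1/2]. For φ = (n,k) ∈ ℤ² put ℓ(φ) = nβ + k. Order ℤ² by the value of ℓ, breaking ties by the value of n. This total order is translation invariant.

We use Denjoy's construction. Lay out open intervals $I_{n,k}$ of length $2^{-|n|}/3$ along ℝ in this order, with union of full measure. Then $I_{n,k}=I_{n,0}+k$. The affine maps $I_{n,k}\to I_{n+1,k}$ extend to an increasing homeomorphism f of ℝ commuting with x ↦ x + 1. Put
$$\tilde A=(\mathbb R\times[0,1))\cup\bigcup_\phi (I_\phi\times\{1\}),\qquad A=\tilde A/\mathbb Z .$$
The boundary of the surface A consists of a bottom circle and of lines $I_n$ (n ∈ ℤ), which we call *ports*. With χ(y) = max(0, 2y − 1), define
$$R(x,y)=\big((1-\chi(y))x+\chi(y)f(x),\ y\big).$$

Glue a closed half-plane to each port. The result is homeomorphic to $S^1\times[0,\infty)$. Remove an open disc, the n-th *hole*, from the n-th half-plane. Call what remains of that half-plane $\Pi_n$, and call the whole surface F. Extend R to F with $R\Pi_n=\Pi_{n+1}$. Let $\kappa_0\subset\Pi_0$ be an arc with both ends on $I_0$ that goes around the hole, and put $\kappa_n=R^n\kappa_0$.

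A *filling* consists of a possibly disconnected oriented surface V with boundary circles $\partial_n$ (n ∈ ℤ), and an orientation-preserving homeomorphism σ of V with $\sigma\partial_n=\partial_{n+1}$. We require that each component of V has boundary and is not a disc. Glue $\partial_n$ to the n-th hole, equivariantly. This gives a surface X = F ∪ V with one boundary circle. The map R extends to X by σ and is the identity near ∂X.

**Lemma 1.**

*(a) For every Σ and w there are a filling and surfaces $Z,X_2,\dots,X_w$, each with one boundary circle, with the following properties. None of them is a disc, and no $X_j$ is a once-punctured disc. Gluing $X,X_2,\dots,X_w,Z$ to a sphere with w + 1 holes and one puncture gives (Σ,p).*

*(b) For Σ as in Theorem B, there is a filling such that gluing a once-punctured disc to X gives (Σ,p).*

*In both cases, extend R by the identity. If Σ is not exceptional, we may arrange that all odd powers of R are of intrinsically infinite type.*

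*Proof.* We use the classification of surfaces [Ri].

**Finite genus.** Let V be a union of discs, each with a copy of Ω removed, shifted by σ. Then X is planar with end space Ω\*, and every nonzero power of R moves ends. This proves (b) in the planar case.

For (a), let E be the infinite compact space of ends other than p. We claim that E has a clopen subset U homeomorphic to some Ω\*. There are three cases.

- If the derived set E′ has an isolated point, take Ω to be a point.
- If some point of E′ is not a limit of isolated points of E, take Ω to be a Cantor set.
- Otherwise E is a metrizable compactification of ℕ with Cantor remainder. So is E\*, and any two such spaces are homeomorphic [Pe]. Take U = Ω = E.

Let each $X_j$ be a disc minus two copies of Ω. Let Z have the genus of Σ and end space (E ∖ U) ⊔ Ω. Since Ω\* ⊔ Ω ≅ Ω\*, the glued surface is Σ.

**Infinite genus.** Let Σ′ be Σ with p filled in, and let e be a nonplanar end. Choose a homeomorphism ψ of Σ′ as follows.

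- If there is another nonplanar end e′, take a curve s separating e from e′. Let ψ be a handle shift from e towards e′ whose strip meets s in one arc.
- If not, but Σ′ has at least two planar ends, then it has two punctures or a clopen Cantor set of planar ends. Let ψ be supported in a disc containing these ends and induce a nontrivial involution on them.
- Otherwise Σ is exceptional, and we let ψ be the identity.

Choose a properly embedded half-plane Q ≅ ℝ × [0,∞) that exits e and is disjoint from the support of ψ. In the first case, take it disjoint from s as well. Let V be Σ′ minus small discs centred at the points (n,2) ∈ Q. Let σ be the product of ψ and a shift of these discs supported in ℝ × [1,3].

Gluing in F merges the end of F with e and changes no other end. So X has infinite genus and has the same ends and nonplanar ends as Σ′. This gives (b). Taking Z and the $X_j$ to be one-holed tori gives (a).

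In the second case, odd powers of R move ends. In the first case, s and $R^ms$ cobound a compact surface of genus m, for m > 0. No compactly supported map takes s to such a curve, as it preserves the genus on each side of s in a large compact subsurface. Hence no limit of such maps does either (compare [PV]). ∎

## 4. Proof of Theorem A

We compose R with a high power of a twist. The twisting forces an efficient path to wind around A, and disjoint loops differ in winding by at most one turn. Since R winds by β, the translation length will be β.

### 4.1 The mapping class

Fix w and β. Take $X_1=X,X_2,\dots,X_w,Z$ from Lemma 1(a) and assemble them as follows. Let P be an ideal w-gon with sides $a_1,\dots,a_w$ and with a hole, to which Z is glued. Delete one point from each $\partial X_j$ and glue the remaining line to $a_j$. For $X_1$, delete the image of (0,0). The vertices of P and the deleted points form a single puncture p, and the surface obtained is Σ. Let $e_j\subset X_j$ be a curve parallel to $\partial X_j$, with $e_1$ the core of A.

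Define a curve c as the union of the following arcs.

- In $X_1$, take $\kappa_0$ together with the images of two disjoint straight segments in $\tilde A$, joining the edge (−1,0) × {0} to the ends of $\kappa_0$ in $I_{0,0}$.
- In $X_j$ for j ≥ 2, take an arc with both ends on $a_j$ that meets $e_j$ twice and is essential beyond $e_j$.
- In P, take one arc cutting off each vertex, joining the endpoints nearest to that vertex.

Cut c along the $a_j$, the $e_j$ and the ports. No resulting arc is homotopic, relative to its ends, into one of these cutting lines or curves. (For w = 1 this uses that Z is not a disc.) Therefore a lift of c meets each of their lifts at most once.

We now describe the picture at ∞. The corners of the $X_j$ at ∞ are ordered from left to right. Index them by j ∈ ℤ, with subscripts of $X_j$, $a_j$ and $e_j$ read modulo w. Let $\Lambda_j$ be the shadow of the lift of $e_j$ next to the j-th corner. The $\Lambda_j$ are disjoint, and $\Lambda_{j+w}=\Lambda_j+1$. Between $\Lambda_j$ and $\Lambda_{j+1}$ lies a direction $o_j$ of the loop $a_j$.

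Identify the strip at the first corner with $\tilde A$, so that (0,0) corresponds to ∞. Let $S_\phi\subset\Lambda_1$ be the shadow of $I_\phi\times\{1\}$. Choose orientations so that the $S_\phi$ are in increasing order. Every lift of p in $\Lambda_1$ lies in some $S_\phi$. The generator γ associated with $\Lambda_1$ sends $S_\phi$ to $S_{\phi+(0,1)}$.

Consider the lift of c that cuts off the corner of P between corners j and j + 1. No other lift of c separates it from ∞. Following it in both directions shows that its shadow $L_j=(u_j,v_j)$ satisfies
$$u_j\in\Lambda_j,\qquad v_j\in\Lambda_{j+1},\qquad v_0\in\overline{S_{0,0}},\qquad u_1\in\overline{S_{0,1}}.\tag{1}$$
Lifts of c are disjoint, so $K_j=[v_{j-1},u_j]$ is a compact interval in $\Lambda_j$. The intervals $K_j$ and $L_j$ partition ℝ, and $o_j\in L_j$.

Put $\rho=R\,t_{e_2}^{M'}\cdots t_{e_w}^{M'}$. This map fixes each $o_j$, preserves each $\Lambda_j$, and satisfies $\rho S_\phi=S_{\phi+(1,0)}$. In particular, it moves every point of $\Lambda_1$ to the right. By (C2), for large M′ it does so on every $\Lambda_j$, and
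$$\rho K_j\cap K_j=\emptyset\qquad(j\not\equiv1 \bmod w).\tag{2}$$
Fix such an M′. Since $u_j<\rho u_j<v_j<\rho v_j$, the curves c and ρc cross. Define
$$T=t_c^{-M},\qquad g=\rho T,\qquad c_n=\rho^nc,\qquad C_n=g^nc .$$
We have $C_1=\rho c$ and $C_{-1}=t_c^M\rho^{-1}c$. By (T2) and naturality, we can fix M ≥ 2 so that
$$d_{C_n}(C_{n-1},C_{n+1})>2B+2\qquad\text{for all }n.\tag{3}$$
Finally, put $\Phi_n=g^n\rho^{-n}$. Then
$$\Phi_n=\Phi_{n-1}t_{c_n}^{-M}=t_{C_n}^{-M}\Phi_{n-1},\qquad \Phi_nc_n=C_n,\qquad g\Phi_n=\Phi_{n+1}\rho.\tag{4}$$

### 4.2 The upper bound

Write ε = (0,1). For φ = (n,k), let $\lambda_\phi$ be the loop formed by $\kappa_n$ and the two straight segments in $\tilde A$ from (0,0) to the ends of $\kappa_n$ in $I_\phi$. Comparing straight segments in the strip gives three facts:

- $\rho\lambda_\phi=\lambda_{\phi+(1,0)}$;
- $\lambda_\phi$ misses $\lambda_{\phi'}$ if φ < φ′ < φ + ε;
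- $\lambda_\phi$ misses $c_i$ if (i,0) < φ < (i,1).

Define $b_\phi=\Phi_i\lambda_\phi$, where i is any integer with (i,0) < φ < (i+1,1). These integers form a nonempty interval. If i − 1 and i both qualify, then $\lambda_\phi$ misses $c_i$. So by (4) the definition does not depend on i. Also by (4), $gb_\phi=b_{\phi+(1,0)}$.

If φ < φ′ < φ + ε, then the largest i with (i,0) < φ qualifies for both φ and φ′. Hence $b_\phi$ misses $b_{\phi'}$.

Let $b=b_{1,0}=\lambda_{1,0}$. This loop misses c. Given N ≥ 0, put φ = (1,0) and φ′ = (N+1,0), so that $g^Nb=b_{\phi'}$. Choose m with
$$\varepsilon\le\phi-\phi'+m\varepsilon<2\varepsilon .$$
Then 1 ≤ m ≤ Nβ + 2. An order interval of length at least ε is infinite, so we can choose
$$\phi=\xi_0>\xi_1>\dots>\xi_m=\phi'-m\varepsilon .$$
Consecutive terms of the sequence $\xi_i+i\varepsilon$ differ by an element strictly between −ε and ε. The corresponding loops form a path from $b_\phi$ to $b_{\phi'}$, so
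$$d(b,g^Nb)\le N\beta+2.\tag{5}$$

### 4.3 The lower bound

Say that a loop x is *before* n if it crosses $C_n$ and $d_{C_n}(x,C_{n-1})\le B$. Say that it is *after* n if it crosses $C_n$ and $d_{C_n}(x,C_{n+1})\le B$. Let J(x) be the set of n for which neither holds.

**Lemma 2.**

*(a) A loop before n crosses every loop after n. In particular, no loop is both.*

*(b) If x crosses $C_n$ and is not before n, then x is after every i < n. If x crosses $C_n$ and is not after n, then x is before every i > n.*

*(c) J(x) is an interval. If it is nonempty, then x is after all integers below it and before all integers above it. If |J(x)| ≥ 2, then x misses $C_n$ for all n ∈ J(x).*

*Proof.* Part (a) follows from (3) and (T1).

For (b), suppose $d_{C_n}(x,C_{n-1})>B$. Then x crosses $C_{n-1}$ by (T1), and x is after n − 1 by (T3). By (a) it is not before n − 1, so we may induct. The other half is symmetric.

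Part (c) follows from (a) and (b). For its last sentence, note that if n ∈ J(x) and x crosses $C_n$, then (b) gives J(x) = {n}. ∎

Call x *good* if |J(x)| ≥ 2.

**Lemma 3.** *One can assign a real number ℓ(x) to each good loop x so that:*

*(a) nβ ∈ [ℓ(x) − 1, ℓ(x)] for all n ∈ J(x);*

*(b) |ℓ(x) − ℓ(x′)| ≤ 1 whenever x misses x′.*

*Proof.* Orient each good loop arbitrarily. Put $\hat J(x)=J(x)\cup(J(x)-1)$. By Lemma 2(c) and (4), the oriented loop $x^*=\Phi_n^{-1}x$ does not depend on $n\in\hat J(x)$. It misses $c_n$ for every n ∈ J(x).

The directions of $x^*$ therefore avoid every $\rho^nL_j$ with n ∈ J(x). Since J(x) contains two consecutive integers, (2) shows that $x^*$ has a direction in $\Lambda_1$, and that this direction lies in $\rho^nK_1$ for all n ∈ J(x). Let $S_\phi$ contain it. By (1), we have (n,0) ≤ φ ≤ (n,1) for all n ∈ J(x). Setting ℓ(x) = ℓ(φ) gives (a).

Suppose that x misses x′. No integer n lies strictly between J(x) and J(x′), since one loop would be before n and the other after n. Hence $\hat J(x)$ meets $\hat J(x')$, and so $x^*$ misses $x'^*$. Now (C1), applied to $\Lambda_1$, gives φ′ ≤ φ + ε and φ ≤ φ′ + ε. This proves (b). ∎

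**Lemma 4.** *For any path $x_0,\dots,x_m$, the set $\bigcup_iJ(x_i)$ has at most (m+1)/β + 1 elements.*

*Proof.* Consider a run of k consecutive good loops. By Lemma 3, the numbers nβ that it contributes lie in an interval of length k. So it contributes at most k/β + 1 integers.

Suppose that q terms of the path are not good. Each contributes at most one integer, and there are at most q + 1 maximal runs of good loops. As β ≤ 1/2, the total is at most
$$\frac{m+1-q}{\beta}+(q+1)+q\le\frac{m+1}\beta+1 .\qquad∎$$

Take a path of length m from b to $g^Nb$, and let 0 ≤ n ≤ N. Since 0 ∈ J(b) and $N\in J(g^Nb)$, the first loop is not after n and the last is not before n. By Lemma 2(a), n lies in $J(x_i)$ for some term $x_i$ of the path. Lemma 4 gives N + 1 ≤ (m+1)/β + 1, so
$$d(b,g^Nb)\ge N\beta-1.\tag{6}$$
In particular, g is loxodromic.

### 4.4 The weight

We count the fixed points of g on ℝ. The map T preserves each $K_j$ and each $L_j$. By (2), g has no fixed point in $K_j$ for j ≢ 1 mod w.

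For $K_1$, let $y_0\in S_{0,-1}$ be a direction of $\lambda_{0,-1}$, and put $y_n=\rho^ny_0\in S_{n,-1}$. If $y_n\in K_1$, then (0,0) < (n,−1) < (0,1), so $\lambda_{n,-1}$ misses c. In that case $Ty_n=y_n$ and $gy_n=y_{n+1}$.

Let $y_r$ be the last term to the left of $K_1$. Then $T^{-1}y_r$ is also to the left of $K_1$. Its g-orbit continues $y_{r+1},y_{r+2},\dots$ until it is to the right of $K_1$. An orbit of an increasing map cannot pass a fixed point, so g has none in $K_1$.

Now consider $L_j=(u,v)$, with its generator γ and the point $o=o_j$. We have
$$gu=\rho u>u,\qquad go=\rho To<\rho o=o,\qquad gv=\rho v>v.$$
So g has fixed points on ℝ, and these give all its periodic points on ℝ/ℤ. By (C3), there is an attracting fixed point in (u,o) and a repelling one in (o,v).

If y ∈ (o,v) is fixed, then $Ty=\rho^{-1}y>o$. By (C2), $y>T^{-1}o>\gamma o$. By (C1), the ray of y crosses the ray of every fixed point in (u,o), so the two are not in the same clique.

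It follows that all fixed points in (u,o) are attracting and all those in (o,v) are repelling. The two kinds alternate, so there is exactly one of each. Modulo 1 there are w intervals $L_j$, so g has weight w.

### 4.5 Invariant subsurfaces, and conclusion

Suppose that $g^q$, with q > 0, preserves a finite-type subsurface W containing a loop x. Apply Lemmas 2 and 4 to a path from b to x. They show that x is before all large n and after all very negative n. So for any fixed n and all large i, the loop $g^{-qi}x$ is before n and $g^{qi}x$ is after n.

Both loops lie in W. By (3) and (T1), no component of ∂W crosses $C_n$. Since $C_n$ crosses these loops, $C_n\subset W$. This holds for all n, so (4) gives $c_n\subset W$ for all n.

All curves of W can be isotoped into one compact set, which meets only finitely many ports. But $c_n$ cannot be isotoped off $I_n$. This is a contradiction.

Given t > 0, choose an odd m with β = t/m ≤ 1/2. By (5), (6), §4.4 and the argument just given, $g^m$ satisfies conclusions 1–3 of Theorem A. It differs from $R^m$ by a compactly supported class, so Lemma 1 gives conclusion 4. ∎

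## 5. Proof of Theorem B

Take β irrational, and take Σ and R from Lemma 1(b). We show that a generic limit of conjugates of R is parabolic.

Index ports, holes and half-planes by θ = nβ ∈ ℝ/ℤ instead of n. These angles form a dense set Θ. The ports are cyclically ordered as their angles, and R adds β to the angle. Every lift of p other than ∞ lies in one of the shadows $S_\phi$ of the lines $I_\phi\times\{1\}$ facing ∞. So each oriented loop *exits* through a well-defined port θ, and its image under R exits through θ + β.

### 5.1 Curves along the rim

Let [u,v] ⊂ ℝ/ℤ be an arc of length less than 1/2 with distinct ends in Θ. Let E ⊂ Θ ∩ [u,v] be a finite set containing u and v. We call [u,v] the *span* of E.

Draw an arc ω from hole u to hole v that runs along the top of A over [u,v]. At each θ ∈ E ∖ {u,v}, it makes a detour into $\Pi_\theta$ parallel to $\kappa_\theta$, passing behind the hole. Let c(E) be the boundary of a regular neighbourhood of the union of ω with the holes u and v. Then Rc(E) = c(E + β), and disjoint spans give disjoint, distinct curves.

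Say that a curve is *supported on* a finite set Ξ ⊂ Θ if it has a representative that meets $\Pi_\theta$ only for θ ∈ Ξ. Every curve is supported on some finite set.

**Lemma 5.**

*(a) Let x be a curve supported on Ξ. Then $t_{c(E)}^Nx$ is supported on Ξ ∪ E. If u, v ∉ Ξ and Ξ ∩ (u,v) ⊂ E, then x misses c(E).*

*(b) If the span of E′ begins at v, then c(E′) crosses c(E).*

*(c) Let θ ∈ Θ ∩ (u,v) with θ ∉ E. The loops exiting through θ all cross c(E), and they form a bounded set for $d_{c(E)}$.*

*Proof.* (a) The first claim is clear. For the second, x is compact. Enlarge each detour so that it passes behind $x\cap\Pi_\theta$ and meets $I_\theta$ near its two ends. The closed segments of the top circle over the remaining parts of ω are disjoint from x. Pushing those parts close to the top makes ω disjoint from x.

(b) Work in the $\pi_1$-injective planar subsurface formed by F and the punctured disc. On the side away from p, each curve encloses two holes, and exactly one hole is shared. These two sides can be neither disjoint nor nested.

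(c) The curve c(E) forms no bigon with a port. So it has a lift with endpoints in the closed shadows of the two ports of E adjacent to θ. Other ports lie between θ and each of these. Hence the closed shadow of θ is a compact subset of the shadow of this lift. It is covered by finitely many fundamental domains of the stabilizer of the lift, which gives both claims. ∎

### 5.2 Moves

For s ≥ 1, put $\delta_s=\min_{1\le i\le2s}\|i\beta\|$, where ‖·‖ is the distance to ℤ. Write Ξ ± sβ for (Ξ + sβ) ∪ (Ξ − sβ).

A *state* is a pair (Ξ,u) with Ξ ⊂ Θ finite and u ∈ Θ. A *move of height s* from this state to a point v ∈ Θ is allowed if
$$0<v-u<\delta_s\qquad\text{and}\qquad u,v\notin\Xi\pm s\beta .$$
For such a move, put
$$E=\{u,v\}\cup\big((u,v)\cap(\Xi\pm s\beta)\big),\qquad \Xi'=\Xi\cup\bigcup_{|i|<s}(E+i\beta).$$
The new state is (Ξ′,v). The *curve* of the move is c = c(E), and the move *blocks* the ports in (u,v) ∖ E.

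The arcs [u,v] + iβ with |i| ≤ s are pairwise disjoint. Hence v ∉ Ξ′ ± sβ, so we may continue with moves of the same height. From any state, all sufficiently large heights are available.

The *multitwist* of the move is
$$D=\prod_{-s<i\le s}t_{R^ic}.$$
Let x be a curve supported on Ξ. By Lemma 5(a), x misses $R^sc$ and $R^{-s}c$. So $D^Nx$ and $R^{-1}D^NRx$ both equal $\prod_{|i|<s}t_{R^ic}^Nx$. Therefore, for every N,
$$RD^Nx=D^NRx,\qquad\text{and } D^Nx\text{ is supported on }\Xi'.\tag{7}$$

**Lemma 6.** *From any state there is a finite sequence of moves that together block every port.*

We call such a sequence a *round*.

*Proof.* Go once around the circle by moves of a fixed height s, each of length greater than $\delta_s/2$. This blocks all but finitely many ports. It remains to show that, from any state, a given port θ can be blocked.

By moves of a fixed height s, reach a state (Ξ,u) with $0<\theta-u<\delta_s$ and u ∉ Ξ ± sβ. There is a finite set $\Xi_0$ such that every move of height s from this state to a point v has
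$$\Xi'\subset\Xi_0\cup\{v+i\beta:|i|<s\}.$$
Choose s′ ≥ s with $\theta\notin\Xi_0\pm s'\beta$. Then make a move of height s to a point v ∈ (u,θ) such that
$$\theta-v<\delta_{s'},\qquad v\notin\Xi_0\pm s'\beta,\qquad \theta\ne v+(i\pm s')\beta\ \text{ for }|i|<s .$$
Only finitely many v near θ are excluded. Now neither v nor θ lies in Ξ′ ± s′β. So a move of height s′ from v to a point just beyond θ blocks θ. ∎

### 5.3 Small perturbations with large orbits

**Proposition 7.** *Let 𝒞 be a finite set of curves, a a loop, and k ≥ 1. There is $h\in\mathrm{Map}_c(\Sigma)$ such that $h^{-1}Rh$ agrees with R on 𝒞, and $d(ha,R^nha)>k$ for some n.*

*Proof.* Start from a state (Ξ,u) such that every curve of 𝒞 is supported on Ξ, and perform k + 1 rounds in succession. Let $c_1,\dots,c_m$ be the curves of the moves and $D_1,\dots,D_m$ their multitwists. Put
$$h=D_m^{N_m}\cdots D_1^{N_1}.$$
For any choice of exponents, (7) and induction give Rhx = hRx for all x ∈ 𝒞.

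**Choice of exponents.** List all components of all the multitwists as $z_1,\dots,z_q$, move by move, with $c_l$ last within the l-th move. Put $n_i=N_l$ when $z_i$ belongs to the l-th move, and put
$$a_i=t_{z_i}^{n_i}\cdots t_{z_1}^{n_1}a .$$
Thus $a_q=ha$. Fix a port blocked by the last move, and let Y be the set of loops that exit through it with some orientation.

If $z_i$ belongs to the l-th move, then $a_i$ is obtained from a loop depending only on $N_1,\dots,N_{l-1}$ by the $N_l$-th power of a multitwist containing $z_i$. By (T2) and Lemma 5(c), we can choose $N_1,N_2,\dots$ in turn so that, whenever $a_i$ crosses $z_i$,
$$d_{z_i}(a_i,y)>k+1\tag{8}$$
for every $y\in\{z_1,\dots,z_q\}$ crossing $z_i$, and also for every y ∈ Y when i = q.

Since R permutes the ports transitively, $R^nha\in Y$ for some n. Suppose for a contradiction that there is a path $x_0,\dots,x_k$ from ha to $R^nha$.

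**Untwisting the path.** We modify the path in steps i = q, q − 1, …, 1. At the start of step i it begins at $a_i$. Let $j_i$ be the least j such that $x_j$ misses $z_i$, or k + 1 if there is none. Replace $x_j$ by $t_{z_i}^{-n_i}x_j$ for all $j<j_i$. The result is again a path, and it begins at $a_{i-1}$.

At the first step, (8) with $y=x_k\in Y$ and (T1) give $j_q\le k$. We claim that:

1. if i < l and $z_i$ crosses $z_l$, then $j_i\le j_l$;
2. if $j_l\le k$, then $x_{j_l}$ misses $z_l$ from step l onwards.

Assume that statement 2 holds just before step i. Let l > i satisfy $j_l<j_i$. If $z_l$ crossed $z_i$, then every term of the sequence $x_0,\dots,x_{j_l},z_l$ would cross $z_i$, and consecutive terms would miss each other. Then (T1) would give $d_{z_i}(a_i,z_l)\le k+1$, contrary to (8). So $z_l$ misses $z_i$. This proves statement 1 for i, and it shows that step i preserves statement 2.

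By Lemma 5(b), $c_l$ crosses $c_{l+1}$. So the indices j attached to $c_1,\dots,c_m$ form a nondecreasing sequence in {0,…,k}. There are k + 1 rounds, so this sequence is constant on some round.

By statement 2, a single loop of the final path misses all the curves of that round. That loop exits through some port, and the round blocks this port. This contradicts Lemma 5(c). ∎

### 5.4 Conclusion

The group Map(Σ,p) is Polish, and the pointwise stabilizers of finite sets of curves form a neighbourhood basis of the identity [AV]. Stabilizers of oriented loops are open.

Let 𝒳 be the closure of $\{h^{-1}Rh:h\in\mathrm{Map}_c(\Sigma)\}$. Fix an oriented loop a, and consider the open sets
$$U_k=\{g\in\mathcal X: d(a,g^na)>k\text{ for some }n\}.$$
Each $U_k$ is dense. Indeed, given $h_0\in\mathrm{Map}_c(\Sigma)$ and a finite set of curves 𝒞, apply Proposition 7 to $h_0\mathcal C$ and $h_0a$. The element $(hh_0)^{-1}R(hh_0)$ lies in $U_k$ and agrees with $h_0^{-1}Rh_0$ on 𝒞. By Baire's theorem there is an element $g\in\bigcap_kU_k$, and its orbits are unbounded.

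For each n there is an h with $g^ia=h^{-1}R^iha$ for 0 ≤ i ≤ n. So the directions of the loops $g^ia$, i ≥ 0, are cyclically ordered like the points iβ. As β is irrational, g has no periodic point on ℝ/ℤ. By (C3), g is not loxodromic. Hence it is parabolic.

Finally, 𝒳 lies in the coset $R\cdot\overline{\mathrm{Map}_c(\Sigma)}$. By Lemma 1, g is of intrinsically infinite type unless Σ is exceptional. ∎
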